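\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\yy}{\mathbf{y}}

\begin{document}

\begin{frontmatter}

\title{The Fr\'echet--Urysohn and $k$-space properties of function spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I$ be an ideal of compact sets in a $Y_\I$-Tychonoff space $X$, where $Y$ is metrizable and $|Y|>1$. Gabriyelyan and Osipov showed that $C_\I(X,Y)$ is Fr\'echet--Urysohn iff its countable power is Fr\'echet--Urysohn iff $X$ has the property $\gamma_\I$. For non-compact $Y$ and the pointwise topology, they showed that the $k$-space property is equivalent to these conditions. We give a short self-contained proof of both statements, including their versions for subspaces. The proof yields the second statement for every ideal $\I$, so it also covers the theorems of Gerlits, Nagy and Pytkeev. The corresponding results for bounded functions and for Baire functions follow.
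\end{abstract}

\end{frontmatter}

\section{Introduction}

Given an ideal $\I$ of compact sets in a space $X$, we write $C_\I(X,Y)$ for the space of continuous maps $X\to Y$ with the $\I$-open topology. The ideal of finite sets gives the space $C_p(X,Y)$, and $Y$ is dropped from the notation when $Y=\mathbb{R}$. The definitions are collected in Section~\ref{sec:def}.

Our starting point is a classical result of Gerlits and Nagy \cite{GN,Ge} and Pytkeev \cite{Py1}.

\begin{theorem}[Gerlits--Nagy--Pytkeev]\label{t:GNP}
Let $X$ be a Tychonoff space. Then $C_p(X)$ is Fr\'echet--Urysohn iff it is sequential iff it is a $k$-space iff $X$ has the property $\gamma$.
\end{theorem}

Pytkeev \cite{Py2} later proved that the first three conditions remain equivalent for every space $C_\I(X)$. The matching covering property $\gamma_\I$ can be found in the book of McCoy and Ntantu \cite[Theorem~4.7.4]{MN}. General metrizable ranges were treated by Gabriyelyan and Osipov \cite[Theorems~3.4 and~4.3]{GO}.

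\begin{theorem}[Gabriyelyan--Osipov]\label{t:GO}
Let $Y$ be a metrizable space with $|Y|>1$.
\begin{enumerate}
\item[{\rm (A)}] If $X$ is $Y_\I$-Tychonoff, then each of the spaces $C_\I(X,Y)$, $C_\I(X,Y)^\w$ and $C_\I(X,Y^\w)$ is Fr\'echet--Urysohn exactly when $X$ has the property $\gamma_\I$.
\item[{\rm (B)}] If $X$ is $Y$-Tychonoff and $Y$ is not compact, then $C_p(X,Y)$ is Fr\'echet--Urysohn iff it is sequential iff it is a $k$-space iff $X$ has the property $\gamma$.
\end{enumerate}
\end{theorem}

They obtain these characterizations also for the so-called relatively Tychonoff subspaces of the function space \cite[Theorems~3.3 and~4.3]{GO}.

The proof of (A) in \cite{GO} embeds $Y$ in a Banach space, and it needs a separate combinatorial argument to pass $\gamma_\I$ to a countable sum of copies of $X$. The proof of (B) follows Gerlits. It splits $\gamma$ into two properties $\varphi$ and $\e$, derives $\varphi$ from the $k$-space property, and invokes the theorem that $\varphi$ implies zero-dimensionality. It then passes to two-valued functions and, for the remaining property $\e$, refers to the proof of \cite[Theorem~4]{Ge}. For general ideals, the $k$-space property is characterized in \cite[Theorem~4.5]{GO} when $Y$ is locally convex, by an appeal to \cite{Py2}.

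In this note all these statements are proved from the definitions. Section~\ref{sec:FU} contains (A), see Theorem~\ref{t:FU}. The argument uses only a metric on the range, so countable powers are handled by taking $Y^\w$ as the range. In Section~\ref{sec:k} we prove (B) for an arbitrary ideal, see Theorem~\ref{t:k}. Section~\ref{sec:Baire} is an application to Baire functions. The other topics of \cite{GO}, such as normality and the sequentiality of $C_\I(X,\mathbf{2})$, are not considered here.

The main simplification is Lemma~\ref{l:compact}. It works in any compact set of continuous maps into a metric space, and it reduces countable tightness to a counting argument. As a result, neither zero-dimensionality nor two-valued functions are needed, and a general ideal costs nothing more than the ideal of finite sets.

Several ingredients come from earlier work. Proposition~\ref{p:FU} condenses the argument of Gerlits and Nagy \cite{GN} (see also \cite{MN,GO}), and Lemma~\ref{l:test} is standard. The two-stage plan of Section~\ref{sec:k} is due to Gerlits, and Lemma~\ref{l:rank} is a reformulation of \cite[Theorem~3]{Ge} and \cite[Lemma~4.1]{GO} with essentially the same closed sets $A_n$. The recursion in Lemma~\ref{l:compact} is modelled on Arhangel'skii's construction of free sequences \cite{Ar1}, and the step following it is a variant of Grothendieck's double limit argument \cite{Gr}. For the pointwise topology that lemma is close to Baturov's theorem \cite[Theorem~III.6.1]{Ar2}. To our recollection, a recursion of this kind is also used in \cite[Theorem~4]{Ge}. The texts of \cite{Ge,Py1,Py2} were not available to us, and our comparison with them relies on the accounts in \cite{GO,Os}.

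\section{Covers, function spaces and a separation condition}\label{sec:def}

Throughout the paper, $X$ is a nonempty topological space, $(Y,d)$ is a metric space, and $\I$ is an {\em ideal of compact sets} in $X$. The latter means that $\I$ is a cover of $X$ by compact sets which is stable under finite unions and under intersections with compact sets. In particular, $\I$ contains all finite sets and all closed subsets of its members.

\subsection{Covers and the $\I$-open topology}

A family of subsets of $X$ is an {\em $\I$-cover} if every $F\in\I$ lies in one of its members. A sequence of subsets of $X$, possibly with repetitions, is an {\em $\I$-sequence} if every $F\in\I$ lies in all but finitely many of its terms. The space $X$ has the {\em property $\gamma_\I$} if an $\I$-sequence can be chosen from every open $\I$-cover. For the ideal of finite sets one speaks of {\em $\w$-covers} and of the {\em property $\gamma$}.

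The topology of $C_\I(X,Y)$ is generated by the sets $[F;V]:=\{f: f(F)\subseteq V\}$ with $F\in\I$ and $V$ open in $Y$. For continuous $f,g:X\to Y$ and $\e>0$, consider the open set
\[
U_\e(f,g):=\{x\in X: d(f(x),g(x))<\e\}.
\]
As is well known, the sets
\begin{equation}\label{e:base}
\{f: F\subseteq U_\e(f,g)\},\qquad F\in\I,\ \e>0,
\end{equation}
form a neighborhood base at $g$. Indeed, if $g\in[F;V]$, then $V$ contains an $\e$-neighborhood of the compact set $g(F)$, and so $[F;V]$ contains the set (\ref{e:base}). Conversely, cover $g(F)$ by finitely many closed balls $B_i$ of radius $\e/3$, and let $V_i$ be the concentric open balls of radius $\e/2$. Then $\bigcap_i[F\cap g^{-1}(B_i);V_i]$ is a neighborhood of $g$ inside (\ref{e:base}).

Equip $Y^\w$ with the metric $\sup_i\min\{d(y_i,z_i),2^{-i}\}$. A net of maps into $Y^\w$ converges uniformly on $F$ iff each of its coordinates does. Hence
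\begin{equation}\label{e:power}
C_\I(X,Y^\w)\ \mbox{ is homeomorphic to }\ C_\I(X,Y)^\w .
\end{equation}

\subsection{Separating subspaces}

One condition will guarantee that a subspace has enough functions.

\begin{definition}\label{d:sep}{\em
Let $\D=\{y_0,y_1,\dots\}$ be a finite or infinite sequence of distinct points of $Y$. A subspace $H$ of $C_\I(X,Y)$ is {\em $\D$-separating} if it contains the constant function $\yy_0$ with value $y_0$ and if, for all $F\in\I$, open $U\supseteq F$ and $y\in\D$, some $f\in H$ equals $y_0$ on $F$ and equals $y$ on $X\setminus U$.}
\end{definition}

This condition follows at once from the hypotheses used in \cite{GO}.

\begin{example}\label{ex:sep}{\em
(a) The space $X$ is {\em $Y_\I$-Tychonoff} if, whenever $F\in\I$ is disjoint from a closed set $A$ and $y\in Y$, every continuous map $F\to Y$ with finite range extends to a continuous map $X\to Y$ equal to $y$ on $A$. It is {\em $Y$-Tychonoff} if this holds for all maps defined on finite sets $F$. Extending a constant map, we see that $C_\I(X,Y)$, respectively $C_p(X,Y)$, is then $\D$-separating for every $\D$.

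(b) A subspace $H$ of $C_\I(X,Y)$ is {\em relatively $\D_\I$-Tychonoff} if, for $F$ and $A$ as in (a), $y\in\D$, and $f\in C_\I(X,Y)$ such that $f(F)$ is a finite subset of $\D$, some member of $H$ equals $f$ on $F$ and equals $y$ on $A$. Taking $f=\yy_0$, we see that such a subspace is $\D$-separating if it contains $\yy_0$. These are the subspaces of \cite[Theorems~3.3 and~4.3]{GO}.}
\end{example}

\section{The Fr\'echet--Urysohn property for subspaces of $C_\I(X,Y)$}\label{sec:FU}

A space is {\em Fr\'echet--Urysohn} if every point in the closure of a set $A$ is the limit of a sequence from $A$. It has {\em countable tightness} if every such point is in the closure of a countable subset of $A$.

\begin{proposition}\label{p:FU}
If $X$ has the property $\gamma_\I$, then $C_\I(X,Y)$ is Fr\'echet--Urysohn.
\end{proposition}

\begin{proof}
Let $g\in\overline{A}$. By (\ref{e:base}), the family $\{U_{2^{-n}}(f,g):f\in A\}$ is an open $\I$-cover for each $n\in\w$. If $X$ is a member of all these covers, then a sequence from $A$ converges to $g$ uniformly. Otherwise, one of them provides an $\I$-sequence $\{O_n\}_{n\in\w}$ of open sets different from $X$. The sets
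\[
O_n\cap U_{2^{-n}}(f,g),\qquad n\in\w,\ f\in A,
\]
again form an open $\I$-cover. Choose from it an $\I$-sequence $W_k=O_{n_k}\cap U_{2^{-n_k}}(f_k,g)$. For each $n$, a point of $X\setminus O_n$ belongs to almost all $W_k$, so $n_k=n$ for only finitely many $k$. Thus $n_k\to\infty$. Since every $F\in\I$ lies in almost all $W_k$, we get $f_k\to g$.\qed
\end{proof}

\begin{lemma}\label{l:test}
Let $H\subseteq C_\I(X,Y)$ be $\{y_0,y_1\}$-separating, and let $\U$ be an open $\I$-cover of $X$.
\begin{enumerate}
\item[{\rm (i)}] If $H$ is Fr\'echet--Urysohn, then $\U$ contains an $\I$-sequence.
\item[{\rm (ii)}] If $H$ has countable tightness, then $\U$ contains a countable $\I$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V:=Y\setminus\{y_1\}$, and let $P$ consist of those $f\in H$ for which $f^{-1}(V)$ lies in some $U_f\in\U$. By Definition~\ref{d:sep}, for every $F\in\I$ some member of $P$ equals $y_0$ on $F$. Hence $\yy_0\in\overline{P}$. For $F\in\I$, the set $[F;V]$ is a neighborhood of $\yy_0$, and $F\subseteq U_f$ whenever $f\in P\cap[F;V]$. So, for $f_n\in P$, the sets $U_{f_n}$ form an $\I$-sequence if $f_n\to\yy_0$, and they form an $\I$-cover if $\yy_0\in\overline{\{f_n:n\in\w\}}$.\qed
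\end{proof}

In view of Example~\ref{ex:sep}, the next result contains Theorem~\ref{t:GO}(A) and its version for subspaces.

\begin{theorem}\label{t:FU}
For a $\{y_0,y_1\}$-separating subspace $H$ of $C_\I(X,Y)$, the conditions below are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $H$ is Fr\'echet--Urysohn;
\item[{\rm (ii)}] $H^\w$ is Fr\'echet--Urysohn;
\item[{\rm (iii)}] $C_\I(X,Y^\w)$ is Fr\'echet--Urysohn;
\item[{\rm (iv)}] $X$ has the property $\gamma_\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{l:test} gives (i)$\Rightarrow$(iv), and Proposition~\ref{p:FU} for the metric space $Y^\w$ gives (iv)$\Rightarrow$(iii). Since the Fr\'echet--Urysohn property passes to subspaces, (\ref{e:power}) gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i).\qed
\end{proof}

\section{The $k$-space property for subspaces of $C_\I(X,Y)$}\label{sec:k}

A space is {\em sequential} if its sequentially closed subsets are closed. It is a {\em $k$-space} if a set $A$ is closed as soon as $A\cap K$ is closed in $K$ for all compact sets $K$.

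By a {\em rank} we mean a function $r$ from the subsets of $X$ to $\w\cup\{\infty\}$ such that
\[
r(S)=\sup\{r(F): F\in\I,\ F\subseteq S\}\quad\mbox{for all } S\subseteq X.
\]
Every rank is monotone. Our first lemma will be applied to two different ranks.

\begin{lemma}\label{l:rank}
Let $\D=\{y_n\}_{n\in\w}$ be closed and discrete in $Y$, and suppose that some $\D$-separating subspace $H$ of $C_\I(X,Y)$ is a $k$-space. If $r$ is a rank and the open sets of finite rank form an $\I$-cover, then there is an $\I$-sequence $\{X_m\}_{m\in\w}$ of sets of finite rank.
\end{lemma}

\begin{proof}
We may assume that $r(X)=\infty$, as otherwise $X_m:=X$ works. The sets $V_n:=Y\setminus\{y_k:k>n\}$ form an increasing open cover of $Y$. Put
\[
A_n:=\big\{f\in H: r\big(f^{-1}(V_n)\big)\le n\big\}\quad\mbox{and}\quad A:=\bigcup_{n\in\w}A_n .
\]
Each $A_n$ is closed in $H$, because it is obtained from $H$ by removing the open sets $[F;V_n]$ with $F\in\I$ and $r(F)>n$. Since $r(X)=\infty$, we have $\yy_0\notin A$. However, $\yy_0\in\overline{A}$. Indeed, given $F\in\I$, take an open $U\supseteq F$ of finite rank $n$ and a function $f\in H$ equal to $y_0$ on $F$ and to $y_{n+1}$ outside $U$. Then $f^{-1}(V_n)\subseteq U$, so $f\in A_n$.

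Consequently, $A\cap K$ is not closed in $K$ for some compact $K\subseteq H$, and this $K$ must meet $A_n$ for infinitely many $n$. Define
\[
X_m:=\bigcap_{f\in K}f^{-1}(V_m).
\]
Given $m$, choose $n\ge m$ and $f\in K\cap A_n$. Then $X_m\subseteq f^{-1}(V_n)$, so $r(X_m)\le n$. Finally, for $F\in\I$ the open sets $[F;V_m]$ increase and cover $K$. Hence for all large $m$ we have $K\subseteq[F;V_m]$, that is, $F\subseteq X_m$.\qed
\end{proof}

The second lemma requires no separation condition.

\begin{lemma}\label{l:compact}
Let $K$ be a compact subspace of $C_\I(X,Y)$. Suppose that a non-closed subset $B$ of $K$ contains the closure in $K$ of each of its countable subsets. Then there are sets $F_\alpha\in\I$, $\alpha<\w_1$, such that every $F\in\I$ has an open neighborhood containing $F_\alpha$ for only finitely many $\alpha$.
\end{lemma}

\begin{proof}
Fix $g\in\overline{B}\setminus B$, the closure being taken in $K$. There is an $\e>0$ with the following property:
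\begin{enumerate}
\item[$(*)$] for every countable $C\subseteq B$ there is $F\in\I$ such that $F\not\subseteq U_\e(f,g)$ for all $f\in C$.
\end{enumerate}
Indeed, if for each $n$ a countable set $C_n\subseteq B$ violated $(*)$ with $\e=2^{-n}$, then $g$ would lie in the closure of $\bigcup_nC_n$, and hence in $B$.

We choose $F_\alpha\in\I$ and $f_\alpha\in B$ by recursion on $\alpha<\w_1$ so that
\begin{enumerate}
\item[(a)] $F_\alpha\not\subseteq U_\e(f_\beta,g)$ for all $\beta<\alpha$;
\item[(b)] $f_\alpha=g$ on $\bigcup_{\beta\le\alpha}F_\beta$.
\end{enumerate}
The set $F_\alpha$ is given by $(*)$. To find $f_\alpha$, list the sets $F_\beta$, $\beta\le\alpha$, as $\{E_n\}_{n\in\w}$, and pick $h_n\in B$ with $E_0\cup\dots\cup E_n\subseteq U_{2^{-n}}(h_n,g)$. Let $f_\alpha$ be a cluster point of $\{h_n\}_{n\in\w}$ in $K$. It belongs to $B$ by assumption, and it satisfies (b) because $h_n\to g$ pointwise on $\bigcup_nE_n$.

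Now fix $F\in\I$. We show by induction on $\delta\le\w_1$ that some open set $O_\delta\supseteq F$ contains $F_\alpha$ for only finitely many $\alpha<\delta$. Take $O_0:=X$ and $O_{\delta+1}:=O_\delta$. For a limit ordinal $\delta$, let $f\in K$ be a cluster point of the net $\{f_\beta\}_{\beta<\delta}$, and choose $\beta<\delta$ with $F\subseteq U_\e(f_\beta,f)$. By (b), $f=g$ on $F_\alpha$ for every $\alpha<\delta$. So, by (a), the set $U_\e(f_\beta,f)$ contains no $F_\alpha$ with $\beta<\alpha<\delta$. Therefore
\[
O_\delta:=O_{\beta+1}\cap U_\e(f_\beta,f)
\]
is as required. The case $\delta=\w_1$ proves the lemma.\qed
\end{proof}

A non-compact metric space contains an infinite closed discrete sequence. Thus, by Example~\ref{ex:sep}, the following theorem contains Theorem~\ref{t:GO}(B) and its version for subspaces.

\begin{theorem}\label{t:k}
Let $\D=\{y_n\}_{n\in\w}$ be closed and discrete in $Y$. For a $\D$-separating subspace $H$ of $C_\I(X,Y)$, the conditions below are equivalent:
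\begin{enumerate}
\item[{\rm (i)}] $H$ is Fr\'echet--Urysohn;
\item[{\rm (ii)}] $H$ is sequential;
\item[{\rm (iii)}] $H$ is a $k$-space;
\item[{\rm (iv)}] $X$ has the property $\gamma_\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:FU} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold in every space. We derive (iv) from (iii) in two steps.
\smallskip

{\em Step 1. The space $H$ has countable tightness.} Let $P\subseteq H$, and let $A$ be the union of the closures in $H$ of all countable subsets of $P$. We have to show that $A$ is closed. If it is not, then $B:=A\cap K$ is not closed in $K$ for some compact $K\subseteq H$. Since $A$ contains the closure of each of its countable subsets, Lemma~\ref{l:compact} applies to $B$ and yields sets $F_\alpha$, $\alpha<\w_1$. Put
\[
r(S):=|\{\alpha<\w_1:F_\alpha\subseteq S\}|,
\]
where all infinite values are read as $\infty$. This is a rank because $\I$ is stable under finite unions. By the choice of the sets $F_\alpha$, the open sets of finite rank form an $\I$-cover. Take $\{X_m\}_{m\in\w}$ from Lemma~\ref{l:rank}. Each $F_\alpha$ lies in some $X_m$, so $\w_1$ is a countable union of finite sets, a contradiction.
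\smallskip

{\em Step 2. Every open $\I$-cover $\U$ contains an $\I$-sequence.} By Step~1 and Lemma~\ref{l:test}, $\U$ contains an $\I$-cover $\{U_n:n\in\w\}$. Put
\[
r(S):=\min\{n\in\w:S\subseteq U_n\},\qquad \min\emptyset:=\infty .
\]
This monotone function is a rank: if $r(S)>n$, then any points $x_i\in S\setminus U_i$, $i\le n$, form a finite set $F\subseteq S$ with $r(F)>n$. As $r(U_n)\le n$, Lemma~\ref{l:rank} gives an $\I$-sequence $\{X_m\}_{m\in\w}$ of sets of finite rank. The sets $U_{r(X_m)}\supseteq X_m$ form an $\I$-sequence in $\U$.\qed
\end{proof}

The next corollary applies, in particular, to the spaces of all continuous functions, of bounded ones, and of those with relatively compact range. It therefore includes Theorem~\ref{t:GNP}, Pytkeev's theorem from \cite{Py2}, and \cite[Theorem~4.5]{GO}.

\begin{corollary}\label{c:lcs}
Let $X$ be Tychonoff, let $Y\neq\{0\}$ be a metrizable locally convex space, and let $H\subseteq C_\I(X,Y)$ contain all continuous functions with relatively compact range. For each $0<\lambda\le\w$, the space $H^\lambda$ is Fr\'echet--Urysohn iff it is sequential iff it is a $k$-space iff $X$ has the property $\gamma_\I$.
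\end{corollary}

\begin{proof}
Fix $v\neq0$ in $Y$. The points $y_n:=nv$ form a closed discrete sequence $\D$. If $F\in\I$ lies in an open set $U$, there is a continuous $h:X\to[0,1]$ equal to $0$ on $F$ and to $1$ outside $U$. The functions $x\mapsto nh(x)v$ show that $H$ is $\D$-separating. If $H^\lambda$ is a $k$-space, then so is its closed subspace $H$, and Theorem~\ref{t:k} gives $\gamma_\I$. Conversely, $\gamma_\I$ makes $H^\lambda$ Fr\'echet--Urysohn by Theorem~\ref{t:FU}.\qed
\end{proof}

\section{Spaces of Baire functions}\label{sec:Baire}

Let $B(X,Y)$ be the smallest subspace of the product $Y^X$ which contains the continuous functions and is closed under limits of sequences. Its subspace $B_1^{st}(X,Y)$ consists of the limits of those sequences of continuous functions which are eventually constant at each point. We write $X_{\aleph_0}$ for the set $X$ with the topology generated by the zero-sets of $X$. Countable intersections of open sets are open in $X_{\aleph_0}$.

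We now deduce \cite[Theorem~5.21]{GO}. For real-valued functions this result goes back to Pestryakov, see \cite{Os}.

\begin{corollary}\label{c:Baire}
Let $Y$ be non-compact, let $X$ be $Y$-Tychonoff, and let $B_1^{st}(X,Y)\subseteq H\subseteq B(X,Y)$. Then $H$ is Fr\'echet--Urysohn iff it is sequential iff it is a $k$-space iff it has countable tightness iff $X_{\aleph_0}$ has the property $\gamma$.
\end{corollary}

\begin{proof}
The fibers of a continuous map $X\to Y$ are zero-sets, so such a map is locally constant on $X_{\aleph_0}$. Local constancy on $X_{\aleph_0}$ is preserved by pointwise limits of sequences. Hence $H\subseteq C_p(X_{\aleph_0},Y)$.

Fix a closed discrete sequence $\D=\{y_n\}_{n\in\w}$ in $Y$. To see that $H$ is $\D$-separating, let $y\in\D$ and let a finite set $F$ lie in an open subset $U$ of $X_{\aleph_0}$. Some zero-set of $X$ lies between $F$ and $U$, so $F\subseteq\bigcap_iO_i\subseteq U$ for a sequence of open subsets $O_i$ of $X$. Starting from $W_0:=X$, define recursively
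\[
W_n:=\bigcap_{i<n}\big(O_i\cap U_{2^{-n}}(h_i,\yy_0)\big)\supseteq F
\]
and choose a continuous $h_n:X\to Y$ equal to $y_0$ on $F$ and to $y$ outside $W_n$. The sets $W_n$ decrease to a set $W$ with $F\subseteq W\subseteq U$. If $x\in W$, then $h_n(x)=y_0$ for all $n$. If $x\notin W$, then $h_n(x)=y$ for all large $n$. Thus $\lim_nh_n\in B_1^{st}(X,Y)$ is the function required by Definition~\ref{d:sep}.

By Theorem~\ref{t:k}, it remains to derive $\gamma$ from the countable tightness of $H$. The argument is a form of Galvin's lemma \cite{GN}. By Lemma~\ref{l:test}, a given open $\w$-cover of $X_{\aleph_0}$ contains an $\w$-cover $\{U_n:n\in\w\}$. The sets $G_F:=\bigcap\{U_n:F\subseteq U_n\}$, with $F$ finite, form another open $\w$-cover, which in turn contains an $\w$-cover $\{G_{F_k}:k\in\w\}$. Choose $U_{n_k}\supseteq F_0\cup\dots\cup F_k$. Then $G_{F_j}\subseteq U_{n_k}$ for $k\ge j$, so every finite set lies in almost all $U_{n_k}$.\qed
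\end{proof}

\end{document}
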